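\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{From diffusion-aggregation equations to volume-preserving\\ mean curvature flows: a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the elliptic-parabolic Patlak-Keller-Segel model, chemotactic attraction and nonlinear repulsion split a large population into two phases. Jang and Mellet showed, in dimensions $2$ and $3$ and without assuming convergence of the energy, that the limiting interface moves by volume-preserving mean curvature flow. Their proof rests on the compactness theory of R\"oger-Sch\"atzle and Mugnai-R\"oger. We give a short proof that does not use this theory, quotes only textbook results, and works in every dimension $d\geq2$. The main ingredient is an integral form of Modica's gradient bound, which follows from a single energy estimate. We also correct the H\"older exponent of the convergence at the initial time.
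\end{abstract}

\noindent\textbf{Key words.} Chemotaxis, Sharp interface limit, Mean curvature flow, Integral varifolds.

\smallskip
\noindent\textbf{MSC codes.} 35K57, 49Q15, 53E10.

\section{Introduction}

\subsection{The Patlak-Keller-Segel model}
The \emph{Patlak-Keller-Segel (PKS) system} couples the density $\rho$ of a population to the concentration $\phi$ of a chemical which the population emits and is attracted by. When the population equilibrates instantly and has total mass $\eps^{-d}\gg1$, a change of scale leads to the \emph{elliptic-parabolic} system
\[
\begin{cases}
\Div\big(\rho\na(p-\phi)\big)=0,\qquad p\in\pa f(\rho),\qquad \int_\Omega\rho\,dx=1,\\
\pa_t\phi-\Delta\phi=\eps^{-2}(\rho-\phi),
\end{cases}
\]
with no-flux conditions on the boundary of a smooth, bounded, connected domain $\Omega\subset\R^d$. We work in the setting of Jang and Mellet \cite{JM}:
\begin{equation}\label{eq:ass}
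f(\rho)=\begin{cases}A\rho^2&\text{if }0\leq\rho\leq1,\\+\infty&\text{otherwise,}\end{cases}
\qquad 0<A<\frac12,\qquad|\Omega|>1.
\end{equation}
As there, the solution of the first equation is taken to be the minimizer $\rho_\phi$ of $\int_\Omega(A\rho^2-\rho\phi)\,dx$ over $\mathcal K:=\{0\leq\rho\leq1,\ \int_\Omega\rho\,dx=1\}$. The system then becomes
\begin{equation}\label{eq:phi}
\begin{cases}
\pa_t\phi^\eps-\Delta\phi^\eps=\eps^{-2}(\rho_{\phi^\eps}-\phi^\eps)&\text{in }(0,\infty)\times\Omega,\\
\na\phi^\eps\cdot n=0&\text{on }(0,\infty)\times\pa\Omega,\\
\phi^\eps(0,\cdot)=\phi^\eps_{\rm in}&\text{in }\Omega.
\end{cases}
\end{equation}

\subsection{The Allen-Cahn structure}
We recall from \cite{JM} how a double-well potential enters \eqref{eq:phi}. Set $a:=\frac12-A$ and
\[
U(r,s):=ar(1-r)+\tfrac12(r-s)^2=Ar^2+(a-s)r+\tfrac12s^2,\qquad r\in[0,1],\ s\in\R.
\]
The minimum in $r$ is attained at $q(s):=\min\{1,(s-a)_+/(2A)\}$. Its value, denoted by $\overline W$ in \cite{JM}, is the $C^{1,1}$ function
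\begin{equation}\label{eq:W}
W(s)=\begin{cases}\frac a4-\frac a{2A}\left(s-\frac12\right)^2&\text{if }a\leq s\leq1-a,\\[2pt]
\frac12\dist(s,\{0,1\})^2&\text{otherwise.}\end{cases}
\end{equation}
Note that $W'(s)=s-q(s)$, that $|W'|\leq\sqrt{2W}$, and that $W(s)\geq c\,\dist(s,\{0,1\})^2$ with $c>0$. Since $q(s+\ell)$ minimizes $U(r,s)-\ell r$, we have
\begin{equation}\label{eq:rho}
\rho_\phi=q(\phi+\ell),\qquad\text{where $\ell$ is the least number such that }\int_\Omega q(\phi+\ell)\,dx=1.
\end{equation}
The energy of the model is
\[
\mathscr J_\eps(\phi):=\min_{\rho\in\mathcal K}\int_\Omega\Big(\frac\eps2|\na\phi|^2+\frac{U(\rho,\phi)}\eps\Big)dx,
\]
the minimum being attained at $\rho_\phi$. To a function $u\in H^2_{loc}$ we associate its Allen-Cahn energy density, discrepancy, chemical potential and stress tensor:
\begin{equation}\label{eq:defs}
\begin{aligned}
e&:=\frac\eps2|\na u|^2+\frac{W(u)}\eps,&\qquad\xi&:=\frac\eps2|\na u|^2-\frac{W(u)}\eps,\\
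w&:=-\eps\Delta u+\frac{W'(u)}\eps,& S&:=eI-\eps\na u\otimes\na u.
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:S}
\Div S=w\na u,\qquad\operatorname{tr}S=(d-1)e-\xi,\qquad S\leq eI.
\end{equation}

\subsection{The convergence results of \cite{MR24} and \cite{JM}}
As $\eps\to0$, the solution of \eqref{eq:phi} approaches the characteristic function of a set $E(t)$. Mellet and Rozowski \cite{MR24} derived the volume-preserving mean curvature flow
\[
V=-\kappa+\Lambda(t)\quad\text{on }\pa E(t)\cap\Omega,\qquad|E(t)|=1,
\]
for models of this type, provided that no energy is lost in the limit. Jang and Mellet \cite{JM} removed this hypothesis for $d=2,3$. They view \eqref{eq:phi} as a forced Allen-Cahn equation, bound the force in $L^2$, and invoke a theorem of Mugnai and R\"oger \cite{MR11}. That theorem builds on \cite{MR08} and on the forty-page solution by R\"oger and Sch\"atzle \cite{RS06} of a modified conjecture of De Giorgi. Most of the length of the complete argument lies in these papers, and so does the restriction on $d$. Moreover, \cite{MR11} is written for the quartic potential, so it has to be adapted to \eqref{eq:W}.

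\emph{Our purpose is to give a short proof which needs none of \cite{RS06,MR08,MR11}.} The main obstacle in \cite{RS06} is the positive part $\xi_+$ of the discrepancy, which appears as an error in the monotonicity formula. We observe that $\eps|\na u|-\sqrt{2W(u)}$ satisfies a coercive elliptic inequality where it is positive. One energy estimate then gives
\[
\xi_+=O(\eps)\quad\text{in }L^1_{loc},\text{ in every dimension.}
\]
At this rate, $\xi_+$ acts in the monotonicity formula like an integrable mean curvature, all the way down to the scale $\eps$. Rectifiability and equipartition of the energy then both follow from Allard's rectifiability theorem, and integrality is obtained by counting transitions along a single line.

\section{Preliminaries and main results}

\subsection{Well-posedness}
The density $\rho_\phi$ is the $L^2$ projection of $\phi/(2A)$ onto the convex set $\mathcal K$. Thus \eqref{eq:phi} is a Lipschitz perturbation of the heat equation, and it is a gradient flow of $\mathscr J_\eps$ (compare \cite[Section 4]{MR24}). For $\phi^\eps_{\rm in}\in H^1(\Omega)$ it has a unique strong solution
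\[
\phi^\eps\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\subset C([0,T];H^1(\Omega))\qquad\text{for all }T>0.
\]
This is the solution considered in \cite{JM}. With $M:=\sup_\eps\mathscr J_\eps(\phi^\eps_{\rm in})$, the energy inequality gives
\begin{equation}\label{eq:energy}
\sup_{t\geq0}\mathscr J_\eps(\phi^\eps(t))\leq M,\qquad\int_0^\infty\mathcal D^\eps\,dt\leq2M,\qquad\text{where }\mathcal D^\eps(t):=\int_\Omega\eps|\pa_t\phi^\eps|^2dx.
\end{equation}

\subsection{Basic definitions and tools}
We follow the terminology of \cite{S83}. A Radon measure is \emph{rectifiable} if it has the form $\mu=\theta\mathcal H^{d-1}\lfloor\Gamma$ with $\Gamma$ countably $(d-1)$-rectifiable and $\theta>0$. It is \emph{integral} if moreover $\theta\in\mathbb N$ a.e. For a rectifiable $\mu$ and $\mu$-a.e.\ $x$, the blow-ups $r^{1-d}\mu(x+r\,\cdot)$ converge to $\theta(x)\mathcal H^{d-1}\lfloor T_x\mu$. We write $\Pi$ for the orthogonal projection onto the tangent plane $T_x\mu$, and $\Pi^\perp:=I-\Pi$. A field $h$ is the \emph{generalized mean curvature} of $\mu$ if $\Div(\Pi\mu)=h\mu$, that is, if $\int\Pi:DX\,d\mu=-\int h\cdot X\,d\mu$ for all $X\in C^1_c$.

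\begin{defn}[$L^2$-flow \cite{MR08}]
Suppose that for a.e.\ $t>0$ the measure $\mu_t$ is integral and has a generalized mean curvature in $L^2(\mu_t)$, and let $d\mu=d\mu_t\,dt$. The family $(\mu_t)$ is an $L^2$-flow with generalized velocity $v\in L^2(\mu;\R^d)$ if $v\perp T_x\mu_t$ holds $\mu$-a.e.\ and, for every $T>0$,
\begin{equation}\label{eq:flow}
\Big|\int(\pa_t\eta+\na\eta\cdot v)\,d\mu\Big|\leq C_T\|\eta\|_\infty\qquad\text{for all }\eta\in C^1_c((0,T)\times\Omega).
\end{equation}
\end{defn}

A \emph{varifold} $V$ in an open set $O$ is a Radon measure on the pairs $(x,\pi)$, where $x\in O$ and $\pi$ is a linear hyperplane. Its marginal in $x$ is denoted by $\|V\|$. Apart from basic measure theory and linear elliptic estimates, we use two classical theorems.
\begin{itemize}
\item[(T1)] \emph{Allard's rectifiability theorem} \cite[5.5]{A72}, \cite[\S42]{S83}. Assume that $|\int\Div_\pi X\,dV|\leq C\|X\|_\infty$ for all $X\in C^1_c(O;\R^d)$, and that $\limsup_{r\to0}r^{1-d}\|V\|(B_r(x))>0$ for $\|V\|$-a.e.\ $x$. Then $\|V\|$ is rectifiable, and $\pi=T_x\|V\|$ for $V$-a.e.\ $(x,\pi)$.
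\item[(T2)] \emph{The weak $(1,1)$ estimate} for Mikhlin multipliers \cite[Theorem 6.2.7]{G14}. For $g\in L^1\cap L^2(\R^{d-1})$ and $s>0$, the set $\{|(1-\Delta)^{-1}\pa_i\pa_kg|>s\}$ has measure at most $C\|g\|_{L^1}/s$.
\end{itemize}

\subsection{Main results}
Let $\gamma:=\int_0^1\sqrt{2W(s)}\,ds$, and define the energy measures
\[
\mu^\eps_t:=\frac1\gamma\Big(\frac\eps2|\na\phi^\eps(t)|^2+\frac{W(\phi^\eps(t))}\eps\Big)dx,\qquad d\mu^\eps:=d\mu^\eps_t\,dt.
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$ and assume \eqref{eq:ass}. Let $\phi^\eps$ solve \eqref{eq:phi} with $\phi^\eps_{\rm in}\in H^1(\Omega;\R_+)$ and $M<\infty$. Along a subsequence $\eps\to0$, the following holds.
\begin{itemize}
\item[(A)] There is a function $\phi^0\in C^{0,1/2}([0,\infty);L^1(\Omega))\cap L^\infty(0,\infty;BV(\Omega;\{0,1\}))$, which belongs to $BV_{loc}((0,\infty)\times\Omega)$, such that:
\begin{itemize}
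\item[(A.i)] $\phi^\eps\to\phi^0$ in $C^{0,s}_{loc}((0,\infty);L^1(\Omega))$ for all $s<\frac12$, and in $C^{0,s}_{loc}([0,\infty);L^1(\Omega))$ for all $s<\frac14$. Also, $\rho_{\phi^\eps}\to\phi^0$ in $L^\infty(0,T;L^1(\Omega))$ for all $T$.
\item[(A.ii)] For every $t\geq0$, $\phi^0(t)=\chi_{E(t)}$, where $E(t)$ has finite perimeter in $\Omega$ and $|E(t)|=1$.
\end{itemize}
\item[(B)] There are Radon measures $(\mu_t)_{t\geq0}$ on $\Omega$, integral for a.e.\ $t$, such that:
\begin{itemize}
\item[(B.i)] $\mu^\eps\wto\mu$ on $[0,\infty)\times\Omega$, where $d\mu=d\mu_t\,dt$.
\item[(B.ii)] $\mu^\eps_t\wto\mu_t$ on $\Omega$ for every $t\geq0$.
\item[(B.iii)] $\|\na\chi_{E(t)}\|\leq\mu_t$, and hence $\pa^*E(t)\subset\operatorname{supp}\mu_t$, for every $t\geq0$.
\end{itemize}
\item[(C)] The family $(\mu_t)$ is an $L^2$-flow. There are $\Lambda\in L^2_{loc}([0,\infty))$ and a measurable $\mathbb N$-valued function $\Theta$ such that its velocity $v$ and mean curvature $h$ satisfy, for a.e.\ $t$,
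\begin{equation}\label{eq:law}
v=h-\frac{\Lambda(t)}{\Theta}\,\nu\quad\mathcal H^{d-1}\text{-a.e.\ on }\pa^*E(t),\qquad v=h\quad\mu_t\text{-a.e.\ elsewhere.}
\end{equation}
Here $\pa^*E(t)$ is the reduced boundary in $\Omega$ and $\nu$ is its inner unit normal.
\end{itemize}
\end{theorem}

For $d=2,3$ this is the main theorem of \cite{JM}. Two remarks on the comparison are in order.
\begin{itemize}
\item[(i)] In \cite{JM}, the convergence in (A.i) is stated up to $t=0$ for all $s<\frac12$. Because of an initial layer, this is false for every $s\geq\frac14$ (see Appendix \ref{app}), so the form above is the correct one. The argument of \cite{JM} gives the full range up to $t=0$ for the function $F(\phi^\eps)$ of Section \ref{ss:phase}, and so does ours.
\item[(ii)] Parts (B) and (C) are obtained in \cite{JM} by applying \cite{MR11} on a fixed interval $(0,T)$. Integrality and \eqref{eq:law} are therefore meant for a.e.\ $t$, and the constant in \eqref{eq:flow} may depend on $T$. We have made both conventions explicit. The measure $\mu_0$, for instance, need not be rectifiable.
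\end{itemize}

The geometric content of Theorem \ref{thm:main} lies in the following time-independent statement, which is proved in Section \ref{sec:static}. It is the counterpart of the compactness theorem of \cite{RS06} for the potential \eqref{eq:W}, with no restriction on the dimension.

\begin{proposition}\label{prop:static}
Let $d\geq2$ and let $u_\eps\in H^2(\Omega)$, $\eps\to0$, satisfy $\na u_\eps\cdot n=0$ on $\pa\Omega$. With the notation \eqref{eq:defs}, assume that $\int_\Omega(e+\eps^{-1}w^2)\,dx$ is bounded and that $e\,dx\wto\gamma\mu$ in $\Omega$. Then $\mu$ is integral, and
\begin{equation}\label{eq:tensor}
\eps\na u_\eps\otimes\na u_\eps\,dx\wto\gamma\,\Pi^\perp\mu.
\end{equation}
\end{proposition}

\subsection{A brief review of the literature}
Ilmanen \cite{I93} obtained Brakke flows from the Allen-Cahn equation, and Hutchinson and Tonegawa \cite{HT00} proved integrality for critical points. Both control $\xi_+$ by the maximum principle, in the spirit of Modica's bound $|\na u|^2\leq2W(u)$ for bounded entire solutions \cite{M85}. For an $L^2$ chemical potential, Chen \cite{C96} showed by a compactness argument that $\xi_+\to0$, without a rate. R\"oger and Sch\"atzle \cite{RS06} obtained quantitative bounds and integrality for $d\leq3$. Nguyen and Wang \cite{NW23} treated higher dimensions under a stronger integrability assumption. For volume-preserving Allen-Cahn equations, Takasao proved convergence for $d=2,3$ using \cite{RS06,MR11} in \cite{T17}, and in all dimensions for a modified multiplier and prepared data in \cite{T23}.

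We have not found the estimate of Lemma \ref{lem:modica} in the literature. The other steps adapt known ideas, and all of them are proved below.
\begin{itemize}
\item Sections \ref{ss:phase} and \ref{ss:L2} condense arguments of \cite{MR24,JM}. In particular, \eqref{eq:point} is a pointwise form of the localization of the force observed in \cite{JM}. The treatment of the time variable in Section \ref{ss:end} follows \cite{MR08,MR11}.
\item Estimates like Lemma \ref{lem:tail} appear in \cite{HT00,RS06}. The covering argument in Section \ref{ss:rect} goes back to \cite{A72}, and the device of spreading $\xi_-$ over $d$ orthogonal hyperplanes comes from \cite{C96}.
\item Step 2 of Section \ref{ss:int} is a version of Allard's strong constancy lemma \cite{A86}, proved by singular integrals as in \cite{DDG18}. De Rosa and Pigati \cite{DP25} combined projection and slicing in this way to prove integrality for stable critical points; see also \cite[Appendix B]{LPS26}. No stability is needed here.
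\end{itemize}

\section{Proof of Theorem \ref{thm:main}}
Throughout, $\eps\leq1$ and constants are independent of $\eps$. In this section we write $\phi=\phi^\eps$ and $\rho=\rho_{\phi^\eps}$, we let $\ell=\ell^\eps(t)$ be given by \eqref{eq:rho}, and $e,w,S$ are the quantities \eqref{eq:defs} for $u=\phi^\eps(t)$.

\subsection{Phase separation}\label{ss:phase}
Let $F(s):=\gamma^{-1}\int_0^s\sqrt{2W}\,\chi_{[0,1]}$ and $\psi:=F(\phi)$. The function $F$ is Lipschitz and fixes $0$ and $1$, so $|F(s)-s|^2\leq CW(s)$. By \eqref{eq:energy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:psi}
\gamma|\na\psi|\leq e,\qquad\|\pa_t\psi\|_{L^1(\Omega)}^2\leq C\mathcal D^\eps,\qquad\|\psi-\phi\|_{L^2(\Omega)}+\|\rho-\phi\|_{L^2(\Omega)}\leq C\sqrt\eps.
\end{equation}
Hence $\psi$ is bounded in $BV(\Omega)$ uniformly in $t$, in $C^{0,1/2}([0,\infty);L^1)$, and in each $BV((0,T)\times\Omega)$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^{0,s}([0,T];L^1)$, for all $T$ and $s<\frac12$, to a function $\phi^0$ satisfying the same bounds. By \eqref{eq:psi}, $\phi$ and $\rho$ converge to $\phi^0$ in $C([0,T];L^1)$. Since $\int W(\phi)\leq M\eps$ and $\int\rho=1$, we have $\phi^0(t)=\chi_{E(t)}$ with $|E(t)|=1$.

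This proves (A), except for the convergence of $\phi$ itself in H\"older norms. That refinement is not used below and is proved in Appendix \ref{app}.

\subsection{$L^2$-estimates on the multiplier and the chemical potential}\label{ss:L2}
Set
\[
\lambda:=\frac\ell\eps,\qquad j:=-\eps\,\pa_t\phi\,\na\phi,\qquad Q:=\frac{U(\rho,\phi)-W(\phi)}\eps\geq0.
\]
Equation \eqref{eq:phi} says that
\begin{equation}\label{eq:w}
w=-\eps\pa_t\phi+\eps^{-1}\big(\rho-q(\phi)\big).
\end{equation}
We have $\pa_rU(\rho,\phi)=\ell$ where $0<\rho<1$, and $\na\rho=0$ a.e.\ elsewhere. Therefore $\eps\na Q=\ell\na\rho-(\rho-q(\phi))\na\phi$, and \eqref{eq:S}, \eqref{eq:w} give
\begin{equation}\label{eq:balance}
\Div(S+QI)=j+\lambda\na\rho.
\end{equation}
This identity will provide both the bound on $\lambda$ and the law of motion.

\begin{lemma}\label{lem:L2}
For each $T>0$, and all small $\eps$ in the subsequence,
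$\displaystyle\int_0^T\Big(\lambda^2+\frac1\eps\int_\Omega w^2dx\Big)dt\leq C_T$.
\end{lemma}

\begin{proof}
The seminorm $N(g):=\sup\{\int g\Div X\,dx:X\in C^1_c(\Omega;\R^d),\ \|X\|_{C^1}\leq1\}$ is continuous on $L^1(\Omega)$ and vanishes only on constants. As $0<|E(t)|<|\Omega|$, the continuous function $N(\chi_{E(t)})$ has a positive minimum on $[0,T]$. By uniform convergence, $N(\rho(t))\geq c_T>0$ on $[0,T]$ for small $\eps$. Since $S+QI$ is bounded in $L^1(\Omega)$ and $\|j\|_{L^1}^2\leq2M\mathcal D^\eps$, identity \eqref{eq:balance} yields $\lambda^2\leq C_T(1+\mathcal D^\eps)$.

Next we claim that, pointwise,
\begin{equation}\label{eq:point}
|\rho-q(\phi)|^2\leq C\ell^2\,U(\rho,\phi).
\end{equation}
If $|\ell|\geq a/2$, this follows from $|\rho-q(\phi)|\leq|\rho-\phi|+|W'(\phi)|\leq2\sqrt{2U(\rho,\phi)}$. If $|\ell|<a/2$ and $\rho\neq q(\phi)$, then $a/2<\phi<1-a/2$. In that case $U(\rho,\phi)\geq W(\phi)\geq a^2/8$, while $|\rho-q(\phi)|\leq|\ell|/(2A)$.

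By \eqref{eq:w} and \eqref{eq:point}, $\eps^{-1}\int_\Omega w^2\leq2\mathcal D^\eps+CM\lambda^2$. We conclude with \eqref{eq:energy}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{ss:end}
\noindent\emph{The measures.} The regularity of $\phi$ justifies the distributional identity
\begin{equation}\label{eq:local}
\pa_te+\Div j=w\,\pa_t\phi.
\end{equation}
By \eqref{eq:energy} and Lemma \ref{lem:L2}, $j$ and $w\,\pa_t\phi$ are bounded in $L^1((0,T)\times\Omega)$. So for $\eta\in C^1_c(\Omega)$ the functions $t\mapsto\mu^\eps_t(\eta)$ are bounded in $W^{1,1}(0,T)$. Helly's theorem, applied to a countable dense set of $\eta$, gives (B.ii) along a subsequence. Then (B.i) follows by dominated convergence, and (B.iii) follows from $\gamma|\na\psi|\leq e$ by lower semicontinuity.

Let $\beta^\eps(t):=\eps^{-1}\int_\Omega w^2dx$. By Fatou's lemma, $\liminf\beta^\eps(t)<\infty$ for a.e.\ $t$, and at such times $\mu_t$ is integral by Proposition \ref{prop:static}. Its multiplicity $\Theta$ and tangent projection $\Pi$ are limits of blow-ups, hence measurable in $(t,x)$. Given $\Phi\in C_c((0,T)\times\Omega;\R^{d\times d})$, consider the uniformly bounded functions
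\[
r^\eps(t):=\int_\Omega\Phi:\eps\na\phi\otimes\na\phi\,dx-\gamma\int_\Omega\Phi:\Pi^\perp d\mu_t.
\]
For each $k$, Proposition \ref{prop:static} shows that $r^\eps\chi_{\{\beta^\eps\leq k\}}\to0$ a.e., and Lemma \ref{lem:L2} shows that $|\{t<T:\beta^\eps>k\}|\leq C_T/k$. Thus $r^\eps\to0$ in $L^1(0,T)$. Consequently, on $(0,\infty)\times\Omega$,
\begin{equation}\label{eq:st}
\eps\na\phi\otimes\na\phi\wto\gamma\,\Pi^\perp\mu,\qquad S\wto\gamma\,\Pi\mu.
\end{equation}

\noindent\emph{The velocity.} Along a further subsequence, $j$ converges to a vector measure $J$. By the Cauchy-Schwarz inequality, \eqref{eq:energy} and \eqref{eq:st}, every $X\in C_c((0,\infty)\times\Omega;\R^d)$ satisfies
\[
\Big|\int X\cdot dJ\Big|^2\leq2M\lim_{\eps\to0}\iint\eps(X\cdot\na\phi)^2dx\,dt=2M\gamma\int|\Pi^\perp X|^2d\mu.
\]
By the Riesz representation theorem, $J=\gamma v\mu$ with $v=\Pi^\perp v\in L^2(\mu)$. Passing to the limit in \eqref{eq:local} gives \eqref{eq:flow}.

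\medskip
\noindent\emph{The law of motion.} By Lemma \ref{lem:L2} we may assume that $\lambda\wto\gamma\Lambda$ in $L^2(0,T)$ for every $T$. Since $\rho$ minimizes $U(r,\phi)-\ell r$, comparison with $r=q(\phi)$ gives
\[
0\leq Q\leq\lambda\big(\rho-q(\phi)\big)\leq\frac{\eps\lambda^2}{2A}\to0\qquad\text{in }L^1((0,T)\times\Omega).
\]
As $\rho\to\chi_E$ in $C([0,T];L^1)$, we can now pass to the limit in \eqref{eq:balance}. For a.e.\ $t$ we get
\[
\Div(\Pi\mu_t)=v\mu_t+\Lambda(t)\na\chi_{E(t)}.
\]
By (B.iii), $\na\chi_{E(t)}=\nu\,\mathcal H^{d-1}\lfloor\pa^*E(t)=\Theta^{-1}\nu\,\mu_t\lfloor\pa^*E(t)$. Hence $\mu_t$ has the generalized mean curvature $h=v+\Lambda\Theta^{-1}\nu\,\chi_{\pa^*E(t)}\in L^2(\mu_t)$. This proves (C).\qed

\section{Proof of Proposition \ref{prop:static}}\label{sec:static}
We write $u=u_\eps$, and first replace $u$ by a more regular function. By definition of $w$, we have $u-\eps^2\Delta u=q(u)+\eps w$. Let $\tilde u$ solve
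\[
\tilde u-\eps^2\Delta\tilde u=q(u)\quad\text{in }\Omega,\qquad\na\tilde u\cdot n=0\quad\text{on }\pa\Omega.
\]
Then $0\leq\tilde u\leq1$ by the maximum principle, and so $\eps^2|\Delta\tilde u|\leq1$. Testing the difference of the two equations with $u-\tilde u$ gives
\[
\|u-\tilde u\|_{L^2}^2+\eps^2\|\na(u-\tilde u)\|_{L^2}^2\leq\eps^2\|w\|_{L^2}^2\leq C\eps^3.
\]
Since $\sqrt W$ is Lipschitz, the replacement changes $e$ and $\eps\na u\otimes\na u$ by $O(\eps)$ in $L^1$. The new chemical potential is $\eps^{-1}(q(u)-q(\tilde u))$, whose $L^2$ norm is at most $\|w\|_{L^2}/(2A)$.

It therefore suffices to treat sequences $u\in H^2_{loc}(O)$, on a bounded open set $O$, such that
\begin{equation}\label{eq:H}
0\leq u\leq1,\qquad\eps^2|\Delta u|\leq1,\qquad\int_O\Big(e+\frac{w^2}\eps\Big)dx\leq C,\qquad e\,dx\wto\gamma\mu.
\end{equation}
From now on we assume only \eqref{eq:H}. It implies that $w\na u$ is bounded in $L^1(O)$ and, by interior elliptic estimates, that
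\begin{equation}\label{eq:C1}
\|u(x+\eps\,\cdot)\|_{C^{1,1/2}(B_1)}\leq C\qquad\text{whenever }B_{2\eps}(x)\subset O.
\end{equation}

\subsection{Two energy estimates}
In this subsection $K\subset O$ is compact, and $\zeta\in C_c^\infty(O;[0,1])$ equals $1$ on $K$. Let $\sigma:=\sqrt{2W}\in C^{1,1}([0,1])$, so that $W'=\sigma\sigma'$, $W''=\sigma'^2+\sigma\sigma''$ and $|\sigma'|\leq1$. Outside $[a,1-a]$ we have $|\sigma'|=1$ and $\sigma''=0$. Inside, we have $-\sigma\sigma''=a/A+\sigma'^2$. Hence
\begin{equation}\label{eq:sigma}
\sigma''\leq0,\qquad\sigma'^2-\sigma\sigma''\geq c_0:=\min\{1,a/A\}.
\end{equation}
The next lemma is the key step of the paper.

\begin{lemma}\label{lem:modica}
We have $\int_K\xi_+\,dx\leq C_K\,\eps$.
\end{lemma}

\begin{proof}
Let $z:=(\eps|\na u|-\sigma(u))_+$. We will show that
\begin{equation}\label{eq:z}
\int\zeta^2z^2\,dx\leq C\eps^2\int\big(\zeta^2w^2+z^2|\na\zeta|^2\big)dx.
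\end{equation}
Since $z^2\leq2\eps e$, the right-hand side is $O(\eps^3)$. The lemma follows, because $\xi_+\leq z|\na u|$ and $\|\na u\|_{L^2}\leq C\eps^{-1/2}$.

By scaling, it is enough to prove \eqref{eq:z} for $\eps=1$. On the open set $\{z>0\}$, write $\na u=p\,\omega$ with $p=|\na u|>0$. The field $Z:=z\omega$, extended by zero, is a Lipschitz function of $(\na u,\sigma(u))\in\R^d\times[0,\infty)$. So $Z\in H^1_{loc}$, and $DZ=0$ a.e.\ on $\{z=0\}$. With $\sigma$, $W$ and their derivatives evaluated at $u$, the definition of $w$ gives
\[
-\Delta\na u+W''\na u=\na w,\qquad-\Delta\big(\sigma(u)\big)+\sigma''|\na u|^2+\sigma\sigma'^2=\sigma'w.
\]
We test the first equation with $\zeta^2Z$ and the second with $\zeta^2z$. Since $\omega\cdot\pa_k\omega=0$, we find, with all integrals taken over $\{z>0\}$,
\begin{align*}
\int\na p\cdot\na(\zeta^2z)+\zeta^2pz|D\omega|^2+\zeta^2z\,(\sigma'^2+\sigma\sigma'')p&=-\int w\Div(\zeta^2Z),\\
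\int\na(\sigma(u))\cdot\na(\zeta^2z)+\zeta^2z\,(\sigma''p^2+\sigma\sigma'^2)&=\int w\,\sigma'\zeta^2z.
\end{align*}
Subtracting, and using $p-\sigma=z$, we obtain
\[
\int\zeta^2\Big(|\na z|^2+pz|D\omega|^2+(\sigma'^2-\sigma''p)z^2\Big)=-\int2\zeta z\,\na\zeta\cdot\na z-\int w\big(\Div(\zeta^2Z)+\sigma'\zeta^2z\big).
\]
We have $p\geq z$, $p\geq\sigma$ and $|DZ|^2=|\na z|^2+z^2|D\omega|^2$. By \eqref{eq:sigma}, the left-hand side is therefore at least $\int\zeta^2(|DZ|^2+c_0z^2)$. Young's inequality on the right-hand side now gives \eqref{eq:z}.
\end{proof}

For $0<\delta\leq a/2$, let $L_\delta:=\{\delta<u<1-\delta\}$ denote the transition layer.

\begin{lemma}\label{lem:tail}
We have $\int_{K\setminus L_\delta}e\,dx\leq C_K\,\delta$, with $C_K$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $b(s)=s$ on $[0,\delta]$ and $b(s)=s-1$ on $[1-\delta,1]$, with affine interpolation in between. Then $|b|\leq\delta$, $b'\geq-4\delta$ and $bW'\geq0$. Testing the definition of $w$ with $\zeta b(u)$ gives
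\[
\int\zeta\Big(\eps b'(u)|\na u|^2+\frac{b(u)W'(u)}\eps\Big)dx=\int b(u)\big(\zeta w-\eps\na u\cdot\na\zeta\big)dx\leq C\delta.
\]
The bracket on the left equals $2e$ a.e.\ outside $L_\delta$, and is at least $-8\delta e$ in $L_\delta$.
\end{proof}

\subsection{Rectifiability and equipartition}\label{ss:rect}

\begin{lemma}\label{lem:rect}
Under \eqref{eq:H}, the measure $\mu$ is rectifiable, $\xi\to0$ in $L^1_{loc}(O)$, and \eqref{eq:tensor} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: $\mu$ has positive upper density a.e.} By Lemma \ref{lem:modica}, the function $\alpha:=|w\na u|+\xi_+/\eps$ is bounded in $L^1_{loc}(O)$. Fix an open set $O'\Subset O$, a level $\delta$ and a small radius $R$. For $x\in O'$, let $m_x(r):=\int_{B_r(x)}e$. By \eqref{eq:S}, the divergence theorem for $y\mapsto S(y)(y-x)$ gives
\begin{equation}\label{eq:mono}
m_x'(r)\geq\frac{d-1}r\,m_x(r)-\int_{B_r(x)}\alpha\qquad\text{for }\eps\leq r\leq R.
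\end{equation}
By \eqref{eq:C1}, there is $c_\delta>0$ such that $m_x(\eps)\geq3c_\delta\eps^{d-1}$ for $x\in O'\cap L_\delta$. Let
\[
G^\eps_R:=\{x\in O':m_x(R)<c_\delta R^{d-1}\}.
\]
If $x\in G^\eps_R\cap L_\delta$, then $\exp(r/R)\,r^{1-d}m_x(r)$ is smaller at $r=R$ than at $r=\eps$. At a radius where its derivative is negative, \eqref{eq:mono} yields $\int_{B_r(x)}e\leq R\int_{B_r(x)}\alpha$. Applying Besicovitch's covering theorem to these balls, and Lemma \ref{lem:tail} outside $L_\delta$, we get
\[
\int_{G^\eps_R}e\,dx\leq C(R+\delta),\qquad\text{with $C$ independent of $R$ and $\delta$.}
\]
The set $G_R:=\{x\in O':\gamma\mu(\overline B_R(x))<c_\delta R^{d-1}\}$ is open, and each of its compact subsets lies in $G^\eps_R$ for small $\eps$. Hence $\mu(G_R)\leq C(R+\delta)$. A point of $O'$ at which $r^{1-d}\mu(B_r(x))\to0$ belongs to $G_R$ for all small $R$. By Fatou's lemma, the set of such points has $\mu$-measure at most $C\delta$, and $\delta$ is arbitrary.

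\medskip
\emph{Step 2: Conclusion.} Let $\pi_1,\dots,\pi_d$ be the coordinate hyperplanes, and define varifolds by
\[
V_\eps(\varphi):=\int_O\Big(\eps|\na u|^2\,\varphi(x,\na u^\perp)+\frac{\xi_-}{d-1}\sum_{i=1}^d\varphi(x,\pi_i)\Big)dx.
\]
Since $\eps|\na u|^2+\xi_-=e+\xi_+$, the density of $\|V_\eps\|$ lies between $e$ and $2e$. The projections onto the $\pi_i$ add up to $(d-1)I$, so
\[
\int\Div_\pi X\,dV_\eps=\int(S+\xi_+I):DX\,dx=-\int w\na u\cdot X\,dx+\int\xi_+\Div X\,dx.
\]
By Lemma \ref{lem:modica} and Step 1, (T1) applies to any subsequential limit $V$. Thus $V$ carries only one hyperplane over a.e.\ point. The second part of $V_\eps$ puts equal mass on $d\geq2$ distinct hyperplanes, so its limit must vanish. This means that $\xi_-\to0$ in $L^1_{loc}$. Hence $\xi\to0$ in $L^1_{loc}$ and $\|V\|=\gamma\mu$. Finally, integrating the projection onto $\pi^\perp$ against $V_\eps\wto V$ gives \eqref{eq:tensor}.
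\end{proof}

\subsection{Integrality}\label{ss:int}
\noindent\emph{Step 1: Blow-up.} Along a subsequence, $\eps^{-1}w^2dx$ converges to a finite measure $\beta$. At $\mu$-a.e.\ $x_0$, the measure $\mu$ has a tangent plane with multiplicity $\theta>0$ and, by differentiation of measures, $\beta(B_r(x_0))=O(r^{d-1})$. Fix such a point. We must show that $\theta\in\mathbb N$.

Replacing $(u,\eps)$ by $(u(x_0+r\,\cdot),\eps/r)$ preserves the pointwise bounds in \eqref{eq:H}. It multiplies $\int e$ by $r^{1-d}$ and $\int\eps^{-1}w^2$ by $r^{3-d}$. After a rotation and a diagonal choice of $r\to0$ and $\eps/r\to0$, we may therefore assume that \eqref{eq:H} holds with
\[
O=(-2,2)^d,\qquad\mu=\theta\,\mathcal H^{d-1}\lfloor\{\tau=0\},\qquad\text{where }x=(y,\tau)\in\R^{d-1}\times\R.
\]
Lemma \ref{lem:rect}, applied to this new sequence, gives
\begin{equation}\label{eq:err}
\mathcal E:=|\xi|+\eps|\na_yu|^2+e\,\chi_{\{|\tau|\geq1/2\}}\to0\qquad\text{in }L^1_{loc}(O).
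\end{equation}

\noindent\emph{Step 2: Most vertical lines carry the energy $\gamma\theta$.} Take $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ on $[-1,1]^d$, and set
\[
g(y):=\int\zeta e\,d\tau,\qquad\Sigma(y):=\int\zeta\,\eps\na_yu\otimes\na_yu\,d\tau.
\]
Then $g\to\gamma\theta\,\zeta(\cdot,0)$ in distributions, and $\Sigma\to0$ in $L^1(\R^{d-1})$. By \eqref{eq:S}, $\Div(\zeta S)$ is bounded in $L^1$. Integrating its first $d-1$ components in $\tau$, we see that $Y:=\na g-\Div\Sigma$ is bounded in $L^1(\R^{d-1})$. Now write
\[
g=(1-\Delta)^{-1}(g-\Div Y)-(1-\Delta)^{-1}\Div\Div\Sigma.
\]
The last term tends to zero in distributions and, by (T2), in measure. The first term is precompact in $L^1_{loc}$, because the kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,1}$. Its limit can only be $\gamma\theta\,\zeta(\cdot,0)$. Hence $g\to\gamma\theta$ in measure on $(-1,1)^{d-1}$.

\medskip
\noindent\emph{Step 3: Counting transitions on one line.} Along a subsequence, $g\to\gamma\theta$ and $\int\zeta\mathcal E\,d\tau\to0$ for a.e.\ $y\in(-1,1)^{d-1}$. Fix $\delta$. By Lemma \ref{lem:tail} and Fatou's lemma, we can choose one such $y$ and a further subsequence so that the segment $\Gamma:=\{y\}\times[-1,1]$ satisfies
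\begin{equation}\label{eq:line}
\int_\Gamma e\,d\tau\to\gamma\theta,\qquad\int_\Gamma\mathcal E\,d\tau\to0,\qquad\int_{\Gamma\setminus L_\delta}e\,d\tau\leq C\delta,
\end{equation}
with $C$ independent of $\delta$. Note that
\[
\Big|\frac\eps2(\pa_\tau u)^2-\frac{W(u)}\eps\Big|\leq\mathcal E,\qquad0\leq e-\sigma(u)|\pa_\tau u|=\frac\eps2|\na_yu|^2+\frac{(\eps|\pa_\tau u|-\sigma(u))^2}{2\eps}\leq\mathcal E.
\]
For small $\eps$, the set $\Gamma\cap L_\delta$ contains neither an endpoint of $\Gamma$ nor a zero of $\pa_\tau u$. Indeed, in either case \eqref{eq:C1} would give $\mathcal E\geq c/\eps$ on a piece of $\Gamma$ of length $c\eps$, with $c=c(\delta)>0$, contradicting \eqref{eq:line}. So on each component of $\Gamma\cap L_\delta$, the function $u$ runs monotonically through the whole interval $(\delta,1-\delta)$. If $k_\eps$ is the number of components, then
\[
\int_{\Gamma\cap L_\delta}e\,d\tau=\int_{\Gamma\cap L_\delta}\sigma(u)|\pa_\tau u|\,d\tau+o(1)=k_\eps\int_\delta^{1-\delta}\sigma\,ds+o(1)=k_\eps(\gamma-\delta^2)+o(1).
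\]
By \eqref{eq:line}, $\gamma\theta$ is within $C\delta$ of an integer multiple of $\gamma-\delta^2$. Letting $\delta\to0$ gives $\theta\in\mathbb N$. Together with Lemma \ref{lem:rect}, this proves Proposition \ref{prop:static}.\qed

\appendix
\section{The H\"older exponents in (A.i)}\label{app}
\noindent\emph{Convergence.} Since $\phi\to\phi^0$ in $C([0,T];L^1)$, it suffices by interpolation to bound $\phi$ in $C^{0,1/4}([0,T];L^1)$ and in $C^{0,1/2}([\eps,T];L^1)$. Fix $0<\tau\leq1$ and let $y(t):=\|\phi(t+\tau)-\phi(t)\|_{L^1}$. By \eqref{eq:energy} and \eqref{eq:psi},
\begin{equation}\label{eq:quarter}
y(t)\leq C\min\big\{\sqrt{\tau/\eps},\ \sqrt\tau+\sqrt\eps\big\}\leq C\tau^{1/4},
\end{equation}
which is the first bound.

For the second, let $\ell=\ell^\eps(t)$ and $\hat\rho:=q(\phi(t+\tau)+\ell)$. The function $\rho(t+\tau)-\hat\rho$ does not change sign, and it has the same integral as $\rho(t)-\hat\rho$. Moreover, the two cases used for \eqref{eq:point} show that $0\leq q'(s+\ell)\leq C(F'(s)+\ell^2)$ for a.e.\ $s$. Together with \eqref{eq:psi}, these facts give
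\[
\|\rho(t+\tau)-\rho(t)\|_{L^1}\leq2\|\hat\rho-\rho(t)\|_{L^1}\leq C\sqrt\tau+C\ell^2y(t).
\]
By the $L^1$ contraction property of the heat equation, \eqref{eq:phi} then implies
\[
y'+\eps^{-2}y\leq C\eps^{-2}\sqrt\tau+C\lambda^2y.
\]
Gronwall's inequality and Lemma \ref{lem:L2} yield $y(t)\leq C_T\big(\exp(-t/\eps^2)\,y(0)+\sqrt\tau\big)$ on $[0,T]$. By \eqref{eq:quarter}, this is at most $C_T\sqrt\tau$ for $t\geq\eps$.

\medskip
\noindent\emph{Sharpness at $t=0$.} Take any data with bounded energy and add the constant $k\sqrt\eps$. The energy stays bounded, and for a large fixed $k$ the new data satisfy $\int_\Omega\phi^\eps_{\rm in}\geq1+\sqrt\eps$, by \eqref{eq:psi}. Integrating \eqref{eq:phi} over $\Omega$ gives
\[
\int_\Omega(\phi^\eps-\phi^0)(t)\,dx=\exp(-t/\eps^2)\Big(\int_\Omega\phi^\eps_{\rm in}\,dx-1\Big).
\]
Comparing $t=0$ with $t=\eps^2$, we see that the $C^{0,s}([0,1];L^1)$ seminorm of $\phi^\eps-\phi^0$ is at least $\frac12\eps^{1/2-2s}$. For $s\geq\frac14$ it does not tend to zero along any subsequence.

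For the same data, if $k$ is large, Chebyshev's inequality shows that $W(\phi^\eps_{\rm in})\geq\eps$ on at least half of $\Omega$ for small $\eps$. So $\mu_0$ has a nonzero absolutely continuous part, and is not rectifiable.

\end{document}
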